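\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ann}{ann}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathbf V}
\newcommand{\ww}{\mathbf w}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\alg}{\mathrm{alg}}
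\newcommand{\cris}{\mathrm{cr}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[The Breuil--M\'ezard conjecture in the scalar case]{A short proof of the Breuil--M\'ezard conjecture for scalar semi-simplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>2$. For two-dimensional mod $p$ representations of $G_{\Qp}$ whose semi-simplification is scalar, we deduce the Breuil--M\'ezard conjecture directly from the $p$-adic local Langlands correspondence. The argument rests on a regular sequence of length three in a Clifford algebra and on one tangent space count.
\end{abstract}
\maketitle

\section{Introduction}

Fix an odd prime $p$ and a finite extension $L/\Qp$, with integers $\OO$, uniformizer $\varpi$ and residue field $k$. We study the lifts of a continuous representation
\[
\rho=\begin{pmatrix}\chi&\phi\\0&\chi\end{pmatrix}\colon G_{\Qp}\to\GL_2(k).
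\]
They are parametrized by the framed deformation ring $R^\square_\rho$, and a maximal ideal $\pp$ of $R^\square_\rho[1/p]$ gives a representation $\rho_\pp$ over a finite extension $\kappa(\pp)$ of $L$. The cyclotomic character $\epsilon$ has Hodge--Tate weight $1$ and reduction $\omega$. Class field theory matches uniformizers with geometric Frobenii.

A \emph{Hodge type} $(\ww,\tau,\psi)$ consists of integers $\ww=(a,b)$ with $a<b$, a representation $\tau\colon I_{\Qp}\to\GL_2(L)$ with open kernel that extends to the Weil group, and a continuous character $\psi\colon G_{\Qp}\to\OO^\times$. A potentially semi-stable representation $r$ has this type if its Hodge--Tate weights are $a$ and $b$, $\WD(r)|_{I_{\Qp}}\cong\tau$ and $\det r=\psi\epsilon$. As usual, we require the data to be compatible: $\psi\epsilon$ lifts $\det\rho$ and restricts to $\epsilon^{a+b}\det\tau$ on inertia.

Put $G=\GL_2(\Qp)$ and $K=\GL_2(\Zp)$. Henniart \cite[Appendix]{BM} attaches to $\tau$ smooth irreducible $K$-representations $\sigma(\tau)$ and $\sigma^\cris(\tau)$; see also \cite[\S1.1]{Ki}. We take $L$ large enough to realize them. If a smooth $\Qpbar$-representation of $G$ is irreducible of infinite dimension, or is a possibly reducible principal series, then it contains $\sigma(\tau)$ once if its inertial type is $\tau$, and not at all otherwise. The same holds for $\sigma^\cris(\tau)$, except that it occurs in no twist of the Steinberg representation. Write $\sigma(\ww,\tau)$ and $\sigma^\cris(\ww,\tau)$ for the tensor products of $\sigma(\tau)$ and $\sigma^\cris(\tau)$ with $\Sym^{b-a-1}L^2\otimes\det^a$. Let $m_\lambda(\ww,\tau)$ and $m^\cris_\lambda(\ww,\tau)$ be the Jordan--H\"older multiplicities of
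\[
\lambda:=\Sym^{p-2}k^2\otimes\chi\circ\det
\]
in their reductions modulo $\varpi$. For a finitely generated module $M$ of dimension at most $d$, the cycle $z_d(M)$ is $\sum\mathrm{length}(M_\qq)\,\qq$, summed over the primes of dimension $d$.

\begin{Theorem}\label{main}
For each Hodge type, $R^\square_\rho$ has a reduced $\OO$-torsion free quotient $R^\square_\rho(\ww,\tau,\psi)$ (resp.\ $R^{\square,\cris}_\rho(\ww,\tau,\psi)$) whose generic fibre has as closed points exactly those $\pp$ for which $\rho_\pp$ is potentially semi-stable (resp.\ potentially crystalline) of type $(\ww,\tau,\psi)$. This quotient is zero or of Krull dimension $5$. There is a four-dimensional cycle $z(\rho)$ of $R^\square_\rho$, independent of the Hodge type, with
\begin{align*}
z_4\big(R^\square_\rho(\ww,\tau,\psi)/(\varpi)\big)&=m_\lambda(\ww,\tau)\,z(\rho),\\
z_4\big(R^{\square,\cris}_\rho(\ww,\tau,\psi)/(\varpi)\big)&=m^\cris_\lambda(\ww,\tau)\,z(\rho).
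\end{align*}
\end{Theorem}

This is the conjecture of \cite{BM} for $\rho$, in the geometric form of \cite{EG}, and in this form it is a theorem of Sander \cite{Sa}. His proof verifies the hypotheses of a general formalism of Pa\v{s}k\={u}nas \cite{PaBM}. Kisin \cite{Ki} and Tung \cite{Tu} approach the conjecture by global patching. It can also be transported from other residual representations along the Emerton--Gee stack \cite[Ch.~8]{EGstack}.

Our proof is a simplification of Sander's. We keep his module $N$, and we keep the plan, due to Kisin and Pa\v{s}k\={u}nas, of showing that such a module is Cohen--Macaulay and generically of length one. Both steps are carried out differently.

For the first step, \cite{Sa} computes a projective dimension over an Iwasawa algebra, proves flatness over the pseudo-deformation ring and then applies a projectivity criterion from \cite{PaBM}. We only need one $\Tor$ group to vanish, and it does so because two explicit quadrics are coprime (Lemma \ref{tor}). For the second step we test one tangent vector at a time and count de Rham cocycles. This replaces the study of the Banach representations attached to $R/\pp^2$. It also treats split points like all others, so their locus need not be estimated. We use no result of \cite{Sa}, \cite{PaBM} or \cite{HT}, no patching, and no other case of the conjecture.

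The deep inputs are Theorems \ref{block} and \ref{alg} on the $p$-adic local Langlands correspondence, on which \cite{Sa} also depends. As there, the only global ingredient is Emerton's contribution to Theorem \ref{alg}(i). Lemma \ref{weights} is a form of a computation of Kisin \cite[\S1.5]{Ki} and Hu--Tan \cite[\S2]{HT}, and the use of \cite{EP} to obtain exactness also appears in \cite{HT}. Johansson, Newton and Wang-Erickson \cite{JNW} study the derived tensor product with the universal representation over the Cayley--Hamilton algebra in much greater depth; Lemma \ref{tor} is an elementary statement of that kind.

\section{Formalism}

We twist by the Teichm\"uller lift of $\chi^{-1}$ and assume from now on that $\chi=1$. Fix a Hodge type. Let $V$ be one of $\sigma(\ww,\tau)$ and $\sigma^\cris(\ww,\tau)$, let $\Theta\subset V$ be a $K$-stable lattice, and let $m$ be the multiplicity of $\lambda$ in $\Theta/\varpi$. The centre of $K$ acts on $V$ by $\psi$. We say that a Galois representation is \emph{of type $V$} if it is potentially semi-stable, respectively potentially crystalline, of type $(\ww,\tau,\psi)$.

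All lifts of $\rho$ factor through the maximal pro-$p$ quotient $\GG$ of $G_{\Qp}$, which is free of rank two \cite[Thm.~7.5.11]{NSW}. Choose generators $\gamma,\delta$ whose images in $\GG^{\mathrm{ab}}$ correspond to $1+p$ and $p$. Since $p$ is odd, $\psi\epsilon$ has a unique square root $\xi\colon\GG\to1+\varpi\OO$, while $\epsilon$ does \emph{not} factor through $\GG$.

Let $E$ be the Clifford algebra over $\OO\br{u,v,t}$ with generators $x,y$ and relations
\begin{equation}\label{clifford}
x^2=u,\qquad y^2=v,\qquad xy+yx=2t.
\end{equation}
It is a local ring with residue field $k$, free over $\OO\br{u,v,t}$ with basis $1,x,y,xy$. Left $E$-modules are regarded as Galois representations through
\begin{equation}\label{gens}
\GG\to E^\times,\qquad \gamma\mapsto\xi(\gamma)\big(\sqrt{1+u}+x\big),\quad \delta\mapsto\xi(\delta)\big(\sqrt{1+v}+y\big).
\end{equation}
The element $c:=xy-t=t-yx$ satisfies
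\begin{equation}\label{c}
cx=-xc,\qquad cy=-yc,\qquad c^2=t^2-uv.
\end{equation}
Hence $cE=Ec$, $E/(c)=\OO\br{x,y}$ and $E/(\varpi,c,x)=k\br y$.

Let $B\subset G$ be the upper triangular subgroup and $\pi=\Ind_B^G(1\otimes\omega^{-1})$. Inductions are unnormalized. Let $\mathcal C$ be the category of smooth $\OO$-torsion representations of $G$ with central character $\psi$ that are locally of finite length and have $\pi$ as their only irreducible subquotient.

\begin{Theorem}[Pa\v{s}k\={u}nas, Emerton--Pa\v{s}k\={u}nas]\label{block}\leavevmode
\begin{enumerate}
\item[(i)] Colmez's covariant functor $\VV$ is an equivalence from $\mathcal C$ to the category of discrete left $E$-modules.
\item[(ii)] Injective objects of $\mathcal C$ are injective as smooth $\OO$-torsion representations of $K$ with central character $\psi$.
\end{enumerate}
\end{Theorem}

Part (i) is the description of the block $\{\pi\}$ for $p\ge3$ in \cite[\S9, esp.\ Cor.~9.27]{Pa}. It is given there in dual form, in terms of the universal Cayley--Hamilton algebra with determinant $\psi\epsilon$. That algebra is free of rank $4$ over a power series ring whose three coordinates are given by the traces of $\gamma,\delta,\gamma\delta$ \cite[Cor.~9.13, 9.25]{Pa}. It is generated by the trace-zero parts of $\gamma/\xi(\gamma)$ and $\delta/\xi(\delta)$, which satisfy \eqref{clifford}, so it is $E$. Part (ii) is \cite[Cor.~3.10]{EP}, since $\mathcal C$ is a direct factor of the category of locally admissible representations with central character $\psi$.

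Write $\Pi$ for the inverse of $\VV$. If $W$ is a continuous $E$-module of finite dimension over $L$, choose a stable lattice $W^0$ and put $\Pi(W)=(\varprojlim\Pi(W^0/\varpi^n))[1/p]$. This is an exact, fully faithful functor to admissible unitary Banach representations, and $\VV(\Pi(W))=W$.

Let $C$ be a local $\OO$-algebra of finite length or a local $L$-algebra of finite dimension. For a continuous character $\eta\colon\GG\to C^\times$ put $\eta'=\psi\epsilon\eta^{-1}$. Then $\Pi(\eta)$ is a continuous principal series:
\begin{equation}\label{ps}
\Pi(\eta)\cong\Ind_B^G(\eta'\otimes\eta\epsilon^{-1}).
\end{equation}
When $C$ is a field, this is the usual formula for $\VV$ of a principal series \cite{Co}. The general case follows formally. Using the universal character, we can form the right-hand side with coefficients in any finite length module over $\Lambda=\OO\br{\GG^{\mathrm{ab}}}$, and then apply $\VV$. The resulting functor is exact, $\Lambda$-linear and preserves length, so it is the twist by a character $\GG\to\Lambda^\times$. This character agrees with the universal one at every maximal ideal of $\Lambda[1/p]$, and hence equals it.

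Let $(\cdot)^\vee$ denote the Pontryagin dual. The discrete module $E^\vee$ is injective and has endomorphism ring $E^{\mathrm{op}}$. For $\sigma$ equal to $\Theta$, or to a smooth $K$-representation of finite length with central character $\psi$, we define a compact left $E$-module
\[
M(\sigma):=\Hom_K(\sigma,\Pi(E^\vee))^\vee .
\]
An $E$-module $W$ of finite length is the kernel of a map between finite direct sums of copies of $E^\vee$. Therefore
\begin{equation}\label{rep}
\Hom^{\mathrm{cont}}_E(M(\sigma),W)=\Hom_K(\sigma,\Pi(W)).
\end{equation}

\begin{Lemma}\label{weights}
We have $M(\lambda)\cong k\br y$, and $M(\sigma)=0$ for irreducible $\sigma\not\cong\lambda$.
\end{Lemma}

\begin{proof}
The coinvariants of $\sigma=\Sym^ik^2\otimes\det^j$, $0\le i\le p-1$, under the upper unipotent matrices form the character $\omega^j\otimes\omega^{i+j}$. By Frobenius reciprocity, $\Hom_K(\sigma,\pi)$ is a line if $\sigma\cong\lambda$ and is zero otherwise. In the second case $M(\sigma)=0$, by \eqref{rep} for $W=k$ and Nakayama's lemma.

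Let $\cInd\lambda$ be the compact induction from $K\Qp^\times$ to $G$, with $p$ acting trivially on $\lambda$. By \cite[Prop.~8, Thm.~25]{BL} we have $\End_G(\cInd\lambda)=k[T]$ and
\[
\cInd\lambda/(T-1)^n\cong\Ind_B^G(\mu_n^{-1}\otimes\mu_n\omega^{-1}),
\]
where $\mu_n$ is the unramified character with values in $k[T]/(T-1)^n$ that sends $p$ to $T$. The right-hand side is $\Pi(\mu_n)$ by \eqref{ps}. The case $n=1$ shows that $T=1$ on the line $\Hom_G(\cInd\lambda,\pi)$. So if $W$ has finite length and is killed by $\varpi$, then $T-1$ is nilpotent on $\Hom_G(\cInd\lambda,\Pi(W))$, and
\[
\Hom_K(\lambda,\Pi(W))=\varinjlim\Hom_G(\Pi(\mu_n),\Pi(W))=\varinjlim\Hom_E(\mu_n,W).
\]
As $\varpi$ kills $M(\lambda)$, \eqref{rep} gives $M(\lambda)\cong\varprojlim\mu_n=k\br{T-1}$. On this module $x$ and $c$ act as $0$, and $y$ acts as the uniformizer $(T-T^{-1})/2$.
\end{proof}

\begin{Proposition}\label{M}
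The $E$-module $M(\Theta)$ is finitely generated and $\OO$-torsion free, and $M(\Theta)/\varpi$ is a successive extension of $m$ copies of $k\br y$.
\end{Proposition}

\begin{proof}
By Theorem \ref{block}(ii), $M$ is exact on representations of finite length. Since $M(\Theta)/\varpi=M(\Theta/\varpi)$, Lemma \ref{weights} gives the last claim, and Nakayama's lemma gives the first. A $K$-map $\Theta\to\Pi(E^\vee)$ factors through some $\Theta/\varpi^n$, and by injectivity it extends along $\varpi\colon\Theta/\varpi^n\hookrightarrow\Theta/\varpi^{n+1}$. Thus $M(\Theta)^\vee$ is $\varpi$-divisible, which means that $M(\Theta)$ is torsion free.
\end{proof}

\section{A regular sequence}

Let $R$ be the quotient of $R^\square_\rho$ that parametrizes lifts with determinant $\psi\epsilon$. Such a lift is given by the formulas \eqref{clifford} and \eqref{gens} for a unique pair of trace-zero matrices
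\[
x=\begin{pmatrix}x_1&x_2\\x_3&-x_1\end{pmatrix},\qquad y=\begin{pmatrix}y_1&y_2\\y_3&-y_1\end{pmatrix}
\]
lifting $\rho(\gamma)-1$ and $\rho(\delta)-1$, and every such pair occurs. So $R$ is the completion of $S:=\OO[x_1,x_2,x_3,y_1,y_2,y_3]$ at a maximal ideal, and it is regular of dimension $7$. The universal lift is a homomorphism $E\to M_2(R)$, under which
\begin{equation}\label{quadrics}
u=x_1^2+x_2x_3,\qquad 2t=2x_1y_1+x_2y_3+x_3y_2 .
\end{equation}
The elements $u,v,t$ lie in the maximal ideal of $R$. In $S/\varpi$ the quadric $u$ is irreducible and does not divide $t$. Hence $u,t$ is a regular sequence in $R/\varpi$.

Let $P=R^2$ be the module of row vectors, with its right action of $E$. We define finitely generated $R$-modules
\[
N:=P\otimes_EM(\Theta),\qquad Z:=P\otimes_Ek\br y .
\]
Since $\xi\equiv1\pmod\varpi$, the $R^\square_\rho$-module $Z$ does not depend on the Hodge type.

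\begin{Lemma}\label{tor}
We have $\Tor_1^E(P,k\br y)=0$, and $Z$ is a non-zero Cohen--Macaulay module of dimension $4$.
\end{Lemma}

\begin{proof}
We check that $\varpi,c,x$ is a regular sequence on both $E$ and $P$. For $\varpi$ this is clear. The element $c$ is injective on $E/\varpi$ and on $P/\varpi$, because these are free modules over domains in which $c^2=t^2-uv$ is non-zero. The element $x$ is injective on $E/(\varpi,c)=k\br{x,y}$.

It remains to consider $x$ on $Q:=P/(\varpi P+Pc)$. This module is the cokernel of an injective, non-invertible endomorphism of $(R/\varpi)^2$, so it is Cohen--Macaulay of dimension $5$. Its associated primes have height one in $R/\varpi$ and contain $t^2-uv$. They cannot contain $u$, since $(u,t)$ has height two. Thus $x^2=u$ is injective on $Q$, and so is $x$.

Now tensor $P$ with the exact sequence of left modules
\[
0\to E'\xrightarrow{\ \cdot f\ }E'\to E'/E'f\to0
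\]
for $(E',f)=(E,\varpi)$, $(E/\varpi,c)$ and $(E/(\varpi,c),x)$ in turn. Each time we obtain $\Tor_1^E(P,E'/E'f)=0$, and the last case is the first claim.

The module $Z=Q/Qx$ is non-zero because $x^2=u$ is not surjective on $Q$. Its depth is at least $4$ because $x$ is injective on $Q$. Its dimension is at most $4$ because $\varpi$, $u$ and $t^2$ kill it.
\end{proof}

\begin{Proposition}\label{N}
The module $N$ is $\OO$-torsion free and $z_4(N/\varpi)=m\,z_4(Z)$. If $m=0$ then $N=0$. Otherwise $N$ is Cohen--Macaulay of dimension $5$.
\end{Proposition}

\begin{proof}
By Proposition \ref{M} and Lemma \ref{tor}, $N/\varpi$ is a successive extension of $m$ copies of $Z$, and $\Tor_1^E(P,M(\Theta)/\varpi)=0$. The vanishing shows that $\varpi$, which is injective on $M(\Theta)$, remains injective on $N$. All the claims follow.
\end{proof}

\section{Locally algebraic vectors}

We still have to find the support of $N$ and its lengths at the generic points. Below, $F$ is a finite extension of $L$ and $F[e]$ is the ring of dual numbers. For a continuous $E$-module $W$ of finite dimension over $F$, put
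\[
h(W):=\dim_F\Hom_K(V,\Pi(W)).
\]
This number is subadditive in exact sequences and does not change when $F$ is enlarged. Let $r$ be the representation given by an $\OO$-algebra map $R\to C$, with $C=F$ or $F[e]$. Then $r=\Hom_R(P,C)$. Adjunction, and \eqref{rep} applied to the quotients of a lattice in $r$, give
\begin{equation}\label{fibre}
\Hom_R(N,C)=\Hom_E(M(\Theta),r)=\Hom_K(V,\Pi(r)).
\end{equation}

Following \cite{Do}, we call a two-dimensional representation $r$ \emph{special} if it is potentially crystalline and $\WD(r)$ has the form $\mu\oplus\mu|\cdot|$. We write $(\cdot)^\alg$ for locally algebraic vectors. If $r$ is absolutely irreducible, then $\Pi(r)$ is absolutely irreducible and non-ordinary, since $\VV(\Pi(r))=r$ and $\VV$ kills no non-zero subquotient. So the following results apply to it.

\begin{Theorem}[Colmez, Emerton, Dospinescu]\label{alg}
Let $r$ be absolutely irreducible and given by a map $R\to F$.
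\begin{enumerate}
\item[(i)] We have $\Pi(r)^\alg\ne0$ if and only if $r$ is de Rham with distinct weights $a'<b'$. In that case $\Pi(r)^\alg\cong\pi_r\otimes\Sym^{b'-a'-1}F^2\otimes\det^{a'}$, where $\pi_r$ is attached to $\WD(r)$ by the classical local Langlands correspondence. For special $r$, one takes for $\pi_r$ the whole reducible principal series.
\item[(ii)] Let $\tilde r$ be a lift of $r$ given by a map $R\to F[e]$. If $0\ne\Pi(r)^\alg\subsetneq\Pi(\tilde r)^\alg$, then $\tilde r$ is de Rham.
\end{enumerate}
\end{Theorem}

For (i) see \cite[Thm.~0.20, VI.6.50]{Co}, \cite{Em} and \cite[Thm.~1.3]{CDP}. Part (ii) is one implication of the main theorem of \cite{Do}. That theorem is printed for $p\ge5$. The hypothesis serves only to quote from \cite{Pa} that $\VV$ takes the Banach representation to a two-dimensional representation with the expected determinant, and its self-extensions to deformations with that determinant. Here both facts hold by construction, so $p=3$ is allowed. The theorem is used in this way for small primes in \cite[\S2]{Pa2}, and \cite{Sa} uses it in the same generality as we do.

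On the Galois side we use the formula of Bloch and Kato \cite[\S3]{BK} for a de Rham representation $U$ with $d^+(U)$ positive Hodge--Tate weights:
\begin{equation}\label{BK}
\dim H^1_g(U)=\dim H^0(U)+d^+(U)+\dim D_{\mathrm{cris}}(U^*(1))^{\varphi=1}.
\end{equation}
It shows that $H^1_g(U)=0$ for a character of negative weight. With the Euler characteristic formula, it also shows that $H^1_g(U)=H^1(U)$ if all weights are positive.

We begin with the principal series. Call a character $\eta\colon\GG\to F^\times$ \emph{dominant} if $\tau\cong\theta_1\oplus\theta_2$ with $\eta|_{I_{\Qp}}=\epsilon^b\theta_1$. Then $\eta'|_{I_{\Qp}}=\epsilon^a\theta_2$, so $\eta'$ is not dominant.

\begin{Lemma}\label{ord}
We have $h(\eta)=1$ if $\eta$ is dominant, and $h(\eta)=0$ otherwise. For dominant $\eta$ the following hold.
\begin{enumerate}
\item[(i)] If $\tilde\eta\colon\GG\to F[e]^\times$ lifts $\eta$ and $h(\tilde\eta)=2$, then $\tilde\eta/\eta$ is unramified.
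\item[(ii)] Suppose that every constituent of $W$ is $\eta$ or $\eta'$. Let $W_\eta$ be the largest submodule all of whose constituents are $\eta$. Then $h(W)=h(W_\eta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $V_0$ be the coinvariants of $V$ under the upper unipotent subgroup of $K$. By \eqref{ps} and Frobenius reciprocity,
\[
\Hom_K(V,\Pi(\eta))=\Hom_{\Zp^\times\times\Zp^\times}(V_0,\eta'\otimes\eta\epsilon^{-1}),
\]
and likewise for $\tilde\eta$. The algebraic factor of $V$ contributes its lowest weight $\epsilon^a\otimes\epsilon^{b-1}$ to $V_0$. The contribution of the smooth factor is read off from Henniart's theorem for principal series. We find that, over a large enough field, $V_0$ is the multiplicity-free direct sum of the characters $\epsilon^a\theta_2\otimes\epsilon^{b-1}\theta_1$ with $\tau\cong\theta_1\oplus\theta_2$. This gives the value of $h(\eta)$. If $h(\tilde\eta)=2$, then an eigenvector in $V_0$ maps to a unit of $F[e]$, which gives (i).

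For (ii) it is enough to show $h(W/W_\eta)=0$. So we assume that $W$ does not contain $\eta$, and we show that $\Pi(W)^\alg=0$. In view of the weights in \eqref{ps}, $\Pi(\eta')^\alg=0$, while $\Pi(\eta)^\alg$ is the tensor product of $\Sym^{b-a-1}F^2\otimes\det^a$ with a smooth principal series. The ratio of the two smooth inducing characters is $z\mapsto(\eta'\epsilon/\eta)(z)\,z^{b-a-1}$. Its value at $p$ has valuation $b-a-1\geq0$. So the ratio is not $|\cdot|^2$, and it is trivial only if $\eta/\eta'=\epsilon$, which is impossible for characters of $\GG$. Hence $\Pi(\eta)^\alg$ is irreducible.

If $\Pi(W)^\alg\ne0$, the first step of a composition series that has non-zero locally algebraic vectors therefore gives an embedding $\Pi(\eta)^\alg\hookrightarrow\Pi(W)$. The universal unitary completion of $\Pi(\eta)^\alg$ is $\Pi(\eta)$, by \cite[Prop.~2.2.1]{BE}. We obtain a non-zero map $\Pi(\eta)\to\Pi(W)$, so $W$ contains $\eta$, a contradiction.
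\end{proof}

\begin{Proposition}\label{points}
Let $r$ be given by a map $R\to F$.
\begin{enumerate}
\item[(i)] We have $h(r)=1$ if $r$ is of type $V$, and $h(r)=0$ otherwise.
\item[(ii)] If $r$ is of type $V$ and $\tilde r$ is a lift given by a map $R\to F[e]$ with $h(\tilde r)=2$, then $\tilde r$ is de Rham.
\end{enumerate}
\end{Proposition}

\begin{proof}
The image of a $K$-map from $V$ consists of locally algebraic vectors. So for absolutely irreducible $r$ both parts follow from Theorem \ref{alg} and Henniart's theorem. After enlarging $F$, we may assume that $r$ is reducible, with constituents $\eta,\eta'$. If neither is dominant, then $h(r)=0$ and $r$ is not of type $V$. So let $\eta$ be dominant.

By Lemma \ref{ord}, $h(r)$ is $1$ if $r$ contains $\eta$ and is $0$ otherwise. By the two consequences of \eqref{BK}, applied to $\eta'/\eta$ and $\eta/\eta'$, $r$ contains $\eta$ if and only if it is de Rham. In that case it has weights $a,b$ and inertial type $\tau$. It is moreover potentially crystalline: non-zero monodromy would force $\WD(\eta/\eta')=|\cdot|^{\pm1}$, that is, $\eta/\eta'=\epsilon^{\pm1}$. This proves (i).

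In (ii), Lemma \ref{ord}(ii) gives $h(\tilde r_\eta)=2$, so $\tilde r_\eta$ has length two. It is stable under $e$ and meets $e\tilde r\cong r$ in a line. It is therefore a free $F[e]$-direct summand of rank one, on which $\GG$ acts by a character $\tilde\eta$. By Lemma \ref{ord}(i), $\tilde\eta$ and $\tilde\eta'$ are unramified twists of $\eta$ and $\eta'$, so they are de Rham of weights $b$ and $a$. The class of $\tilde r$ lies in $H^1(\tilde\eta/\tilde\eta')=H^1_g(\tilde\eta/\tilde\eta')$, so $\tilde r$ is de Rham.
\end{proof}

\begin{Lemma}\label{special}
Let $r$ be of type $V$ and given by a map $R\to F$. If $r$ is not special, then the maps $R\to F[e]$ that give de Rham lifts of $r$ form an $F$-vector space of dimension $4$. The special $r$ of type $V$ fall into finitely many isomorphism classes over $\Qpbar$.
\end{Lemma}

\begin{proof}
Let $U=\ad^0r$. The lifts in question are the cocycles with values in $U$ whose class lies in $H^1_g(U)$. The last term of \eqref{BK} is at most the dimension of the space of maps of Weil--Deligne representations $\WD(r)\to\WD(r(1))$, and this space is zero unless $r$ is special. As $d^+(U)=1$, we get $\dim H^1_g(U)=\dim H^0(U)+1$. The coboundaries have dimension $3-\dim H^0(U)$, and the sum is $4$.

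Now let $r$ be special, with $\WD(r)=\mu\oplus\mu|\cdot|$. The determinant leaves finitely many choices for $\mu$, and a twist of $r$ by a finite order character depending on $\mu$ is crystalline. The representation $r$ is absolutely irreducible, since two constituents would have ratio $\epsilon^{\pm1}$. By weak admissibility, the Hodge line is then different from the two Frobenius eigenlines. All such lines are conjugate under automorphisms of the $\varphi$-module, so $\mu$ determines $r$.
\end{proof}

We can now prove Theorem \ref{main}, in the following more precise form.

\begin{Theorem}\label{final}
The ring $R_V:=R/\sqrt{\ann_RN}$ is reduced and $\OO$-torsion free, and it is zero or of dimension $5$. The maximal ideals of $R_V[1/p]$ are exactly the $\pp$ for which $\rho_\pp$ is of type $V$. With $z(\rho):=z_4(Z)$ we have $z_4(R_V/\varpi)=m\,z(\rho)$.
\end{Theorem}

\begin{proof}
The first assertion follows from Proposition \ref{N}. By \eqref{fibre} and Proposition \ref{points}(i), the fibre of $N$ at a maximal ideal $\pp$ of $R[1/p]$ has dimension $1$ if $\rho_\pp$ is of type $V$, and is zero otherwise. This proves the second assertion.

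Let $\qq$ be a minimal prime of the support of $N$. We claim that $N_\qq$ has length one. By Proposition \ref{N}, $\qq$ has height $2$ and does not contain $\varpi$. Since $R$ is flat over $S$, the prime $\qq\cap S$ has height at most $2$. By Lemma \ref{special}, the pairs of matrices $(x,y)$ that come from special points of type $V$ lie in finitely many $\mathrm{PGL}_2$-orbits. So their ideal in $S[1/p]$ has height at least $6-3=3$, and some element of it does not lie in $\qq[1/p]$. As $R[1/p]$ is Jacobson, it has a maximal ideal $\pp\supset\qq$ such that $\rho_\pp$ is not special.

Put $F=\kappa(\pp)$. The fibre of $N$ at $\pp$ is a line, so $N_\pp$ is isomorphic to a quotient ring $A$ of $R_\pp$, and $\dim A\ge\dim R_\pp/\qq R_\pp=6-2=4$. For a tangent vector $A\to F[e]$ we have $\Hom_R(N,F[e])\cong F[e]$. By \eqref{fibre} and Proposition \ref{points}(ii), the corresponding lift of $\rho_\pp$ is de Rham. By Lemma \ref{special}, the tangent space of $A$ thus has dimension at most $4$. Hence $A$ is regular, and $N_\qq\cong A_\qq$ is a field. This proves the claim.

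If $M$ is a finitely generated $\OO$-torsion free $R_V$-module, then
\[
z_4(M/\varpi)=\sum_\qq\mathrm{length}(M_\qq)\,z_4\big(R/(\qq,\varpi)\big),
\]
where $\qq$ runs over the minimal primes of $R_V$. Indeed, after localizing at a prime of dimension $4$, this is the length formula \cite[Lemma A.2.7]{Fu}. By the claim, the right-hand side is the same for $M=R_V$ and $M=N$. Proposition \ref{N} now gives $z_4(R_V/\varpi)=z_4(N/\varpi)=m\,z_4(Z)$.
\end{proof}

\begin{Remark}
The proof identifies $z(\rho)$ with the cycle of a complete intersection. In the notation of Lemma \ref{tor}, the $R$-module $P/(\varpi,c^2)P$ is an extension of $Q$ by $Q$, the element $u$ is injective on $Q$, and $Q/uQ$ is an extension of $Z$ by $Z$. Since $(c^2,u)=(t^2,u)$, we get $4z_4(Z)=z_4\big(P/(\varpi,t^2,u)P\big)=4z_4\big(R/(\varpi,t,u)\big)$, and so
\[
z(\rho)=z_4\big(R/(\varpi,u,t)\big).
\]
By \eqref{quadrics}, the initial forms of $u$ and $t$ at the closed point are coprime. Their degrees are $(1,1)$ if $\rho\otimes\chi^{-1}$ is ramified, $(2,1)$ if it is unramified and non-split, and $(2,2)$ if it is trivial. This recovers the Hilbert--Samuel multiplicities $1$, $2$ and $4$ found in \cite{Sa14}.
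\end{Remark}

\end{document}
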